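# The coefficients of the Jones–Wenzl idempotent for every finite Coxeter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baine expressed the coefficients of the Jones–Wenzl idempotent as ratios of graded ranks of Soergel modules, in all finite types except D and E. We prove a formula valid in all finite types. In types D and E it needs at most one extra term, indexed by a Kazhdan–Lusztig cell partner. Although this term is subtracted, the numerators still have nonnegative coefficients. To prove this we show that in types A, D, E the Temperley–Lieb quotient is compatible with the 2-canonical basis.

## 1. Introduction

Let $(W,S)$ be an irreducible finite Coxeter system with longest element $w_0$, and let $W_{FC}$ be the set of fully commutative (FC) elements. Reducible groups are handled by tensor products.

Let $H$ be the Hecke algebra over $\mathbb Q(v)$, with standard basis $\delta_w$ and relation $(\delta_s+v)(\delta_s-v^{-1})=0$. Its Kazhdan–Lusztig basis is $b_w=\sum_y h_{y,w}\delta_y$, with $b_s=\delta_s+v$. Put $[2]=v+v^{-1}$ and
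$$P(w)=\sum_y v^{-\ell(y)}h_{y,w}.$$
This is the graded rank of the indecomposable Soergel module of $w$ in characteristic $0$. It is monic and palindromic of degree $\ell(w)$, and lies in $v^{\ell(w)}\mathbb Z[v^{-2}]$.

The generalised Temperley–Lieb algebra $TL$ is the quotient of $H$ by the ideal generated by the $b_w$ with $w$ longest in a non-commutative rank two parabolic subgroup. Let $\pi:H\to TL$ be the projection, and let $\{\beta_x\}_{x\in W_{FC}}$ be the IC basis of [GL99]. In types A, D, E, the element $\beta_x$ is the monomial $u_x=u_{s_1}\cdots u_{s_k}$, where $u_s=\pi(b_s)$ and $s_1\cdots s_k$ is a reduced word for $x$ [GL99]. The Jones–Wenzl idempotent [Se] is $j_W=\pi(e_{\rm sign})$, where
$$e_{\rm sign}=P(w_0)^{-1}\sum_w(-1)^{\ell(w)}v^{\ell(w)-\ell(w_0)}\delta_w .$$

### Previous results

In type A there are recursions for $j_W$ [We, FK, Mo], and Brannan and Collins [BC] proved that no coefficient vanishes. Baine [Ba] proved that the coefficient of $\beta_x$ is
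$$(-1)^{\ell(x)}P(xw_0)/P(w_0)\tag{1}$$
in types $A$, $B=C$, $F_4$, $H_3$, $H_4$ and $I_2(m)$. Shigechi [Sh] expressed the coefficients in types A, B, D as generating functions of Dyck tilings, using Sentinelli's recursion [Se] in type D. I know of no formula for all the coefficients in type E, and no analogue of (1) in type D.

Baine's proof uses two facts.

1. $\pi(b_x)=\beta_x$ for FC $x$. This also holds in types D and E, by Losonczy [Lo] and Green [Gr06].
2. $\pi(b_w)=0$ for non-FC $w$ [FG, GL01]. This is false in types D and E.

### New results

Let $\mathcal C(w)$ be the intersection of the left and right Kazhdan–Lusztig cells of $w$.

**Theorem A.** Let $W$ be any irreducible finite Coxeter group. For $x\in W_{FC}$, the set $\mathcal C(x)$ has at most one element other than $x$. Call this element the *partner* $x^\dagger$, and put
$$c_x=P(xw_0)-P(x^\dagger w_0),$$
omitting the second term if there is no partner.

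**(a)** We have
$$j_W=\sum_{x\in W_{FC}}(-1)^{\ell(x)}\frac{c_x}{P(w_0)}\,\beta_x .$$

**(b)** The Laurent polynomial $c_x$ has nonnegative integer coefficients. It is monic and palindromic of degree $\ell(w_0)-\ell(x)$. In particular, no coefficient of $j_W$ vanishes.

**(c)** Partners exist only in types D and E. The number of $x$ with a partner, which is the number of coefficients for which (1) fails, is as follows.

| $D_n$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|
| $\frac1{n+1}\binom{2n}{n}-1-(n-1)^2$ | 225 of 662 | 1450 of 2670 | 9556 of 10846 |

Proposition 6 constructs $x^\dagger$ explicitly, without computing cells. Part (a) follows from a complete description of $\pi$ on the Kazhdan–Lusztig basis. Its second and third cases are new in types D and E.

**Theorem B.** In types A, D, E,
$$\pi(b_w)=\begin{cases}u_w&\text{if }w\in W_{FC},\\ -u_x&\text{if }w=x^\dagger\text{ with }x\in W_{FC},\\ 0&\text{otherwise.}\end{cases}$$

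Positivity comes from characteristic 2. Let ${}^2b_w$ denote the 2-canonical basis.

**Theorem C.** In types A, D, E, we have $\pi({}^2b_w)=u_w$ if $w$ is FC, and $\pi({}^2b_w)=0$ otherwise. For FC $x$, the polynomial $c_x$ is the graded multiplicity of the indecomposable object $B_x$ in the minimal complex of the tilting object $T_{w_0}$ over $\mathbb F_2$.

Section 7 gives an infinite Coxeter group in which even $\pi(b_x)=\beta_x$ fails. Both [Gr07] and [Ba] record that no such example was known.

In the non-simply-laced types, the non-FC $b_w$ span $\ker\pi$. So $W_{FC}$ is a union of two-sided cells, and (1) needs no correction. However, $\mathcal C(x)$ can then contain several FC elements, as happens in dihedral groups. **In those types, $\mathcal C(x)$ in Theorem A is to be read as $x$ together with the non-FC elements of the intersection.** Thus in every type a partner means a non-FC element in the same left and right cell as $x$. In the non-simply-laced types there are none, and Theorem A is Baine's theorem.

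In Sections 2–6, $W$ has type A, D or E.

## 2. Monomials and star operations

Write $L(w)$ and $R(w)$ for the descent sets, and $s\sim t$ for adjacency in the Coxeter graph. The relations of $TL$ are
$$u_s^2=[2]u_s,\qquad u_su_tu_s=u_s\ \ (s\sim t),\qquad u_su_t=u_tu_s\ \ (s\not\sim t).\tag{2}$$
For an independent set $I\subseteq S$, put $w_I=\prod_{s\in I}s$, $b_I=b_{w_I}=\prod_{s\in I} b_s$ and $u_I=\pi(b_I)$. We use two known facts.

* **(W)** A word is a reduced word of an FC element if and only if, between any two consecutive occurrences of a letter $s$, there are at least two occurrences of neighbours of $s$ [Fa, St96]. Hence (2) rewrites every monomial as $[2]^mu_x$ with $x$ FC.
* **(R)** An FC element not of the form $w_I$ has a reduced word that begins or ends with two non-commuting letters [Fa, Lemma 4.3.1; Gr07, Remark 3.5].

The next two lemmas are essentially known [Fa, KL]. They have evident right-handed versions.

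**Lemma 1.** Let $x$ be FC. If $s\in L(x)$, then $u_su_x=[2]u_x$. Otherwise $u_su_x=u_y$ for an FC element $y$ with $s\in L(y)$.

*Proof.* The first assertion is clear. Let $s\notin L(x)$ and write $u_su_x=[2]^mu_y$. We prove $m=0$ by induction on $\ell(x)$. It suffices to turn $u_su_x$ into a basis element by multiplying by generators.

We may assume that $sx$ is not FC. Then $x$ is not of the form $w_I$. By (W), $s$ occurs in a reduced word for $x$, and exactly one neighbour of $s$ precedes its first occurrence. Apply (R).

If $x=x'tr$ is reduced with $t\sim r$, then $u_su_xu_t=u_su_{x't}$, and induction applies. Otherwise $x=rtx'$ is reduced with $r\sim t$, and there are three cases.

* If $s\sim r$, then $u_ru_su_x=u_x$.
* If $s$ commutes with $r$ and $t$, then $u_tu_su_x=u_su_{tx'}$ and $s\notin L(tx')$. Induction applies.
* If $s$ commutes with $r$ and $s\sim t$, then $t$ is the only neighbour preceding the first $s$, so $s\in L(x')$. Thus $u_su_x=u_ru_{x'}$. Since $x$ is FC, $r\notin L(x')$, and induction applies.

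Finally, $u_su_y=[2]u_y$, which by the above forces $s\in L(y)$. ∎

Let $s\sim t$. The left *star operation* is an involution on the set of $w$ for which $L(w)$ contains exactly one of $s,t$. It sends $w$ to the unique element ${}^*w\in\{sw,tw\}$ of that set. Right star operations are defined similarly. Elements joined by a sequence of left and right star operations are *star equivalent*.

**Lemma 2.** Suppose $s\sim t$, $t\in L(w)$ and $s\notin L(w)$. Then $\pi(b_{{}^*w})=u_s\pi(b_w)$. If $w$ is FC, then so is ${}^*w$, and $u_{{}^*w}=u_su_w$.

*Proof.* By [KL],
$$b_sb_w=b_{sw}+\sum_{z<w,\ s\in L(z)}\mu(z,w)b_z,\qquad \mu(z,w)\in\mathbb Z.\tag{3}$$
Moreover, if $z<w$ and $t\notin L(z)$, then $\mu(z,w)$ is $1$ for $z=tw$ and $0$ otherwise. So $b_sb_w-b_{{}^*w}$ is a combination of $b_z$ with $s,t\in L(z)$. For such $z$ we have $(b_sb_tb_s-b_s)b_z=([2]^3-[2])b_z$, so $\pi(b_z)=0$.

Now let $w=ty$ be FC. If $s\in L(y)$, then ${}^*w=y$ and $u_su_w=u_y$. Otherwise ${}^*w=sw$, which is FC by (W). ∎

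By (R), every FC element is star equivalent to some $w_I$.

A *slide* replaces one element $s$ of an independent set by a neighbour $t$, provided the result is independent. A slide is realised by two star operations, $w_{I_0}s\to w_{I_0}st\to w_{I_0}t$.

In types D and E, let $s_0$ be the branch node and $N$ its set of three neighbours. Call $I$ *branching* if it can be slid to a set containing $N$. In type A no set is branching. For independent $I\supseteq N$, define
$$w_I'=w_Ns_0w_N\,w_{I\setminus N}.$$

**Lemma 3.** The element $w_I'$ is not FC, has length $|I|+4$, and has $I$ contained in both descent sets. Moreover $\pi(b_{w'_I})=-u_I$.

*Proof.* The set $I\setminus N$ commutes with $N\cup\{s_0\}$, so we may assume $I=N$. The products $ys_0y'$ with $y,y'\in W_N$ are reduced and distinct, because $W_N\cap s_0W_Ns_0$ is trivial. This and (W) give the first sentence. It also gives
$$b_Nb_{s_0}b_N=\sum_{y,y'\in W_N}v^{6-\ell(y)-\ell(y')}\delta_{ys_0y'}+v[2]^3b_N .$$
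Since $v[2]^3=v^{-2}+3+3v^2+v^4$, the defining property of the Kazhdan–Lusztig basis yields
$$b_{w_N'}=b_Nb_{s_0}b_N-([2]^2+1)b_N.\tag{4}$$
Now use $u_Nu_{s_0}u_N=[2]^2u_N$. ∎

## 3. The cells of fully commutative elements

Label the irreducible modules of the split semisimple algebra $H$ by those of $W$, using the specialisation $b_s\mapsto1-s$. We use the following standard facts about cells and Lusztig's function $\mathbf a$.

* **(K1)** The function $\mathbf a$ is constant on two-sided cells, and $\mathbf a(w_I)=|I|$. If $I\subseteq L(w)\cap R(w)$, then $\mathbf a(w)\ge|I|$, with equality only if $w\in\mathcal C(w_I)$ [Lu03, Chs. 14–15].
* **(K2)** Descent sets are constant on $\mathcal C(w)$. A star operation keeps $w$ in its two-sided cell and maps $\mathcal C(w)$ bijectively onto $\mathcal C({}^*w)$ [KL, §§2, 4].
* **(K3)** Families of irreducible modules correspond to two-sided cells, compatibly with $\mathbf a$. If $b_wE\ne0$, then $\mathbf a(w)\le\mathbf a(E)$, with equality only if $w$ lies in the cell of $E$ [Lu84, Ch. 5; Lu03].
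* **(K4)** For an involution $w$, the number $|\mathcal C(w)|$ is the dimension of the endomorphism algebra of its left cell module. It is $1$ when the family has one member and $2$ when the family has three members [Lu84, Ch. 12; Lu86].

The next lemma is the only place where tables are used.

**Lemma 4.** To each independent set $I$ one can attach an irreducible $TL$-module $E(I)$ such that:

1. $u_IE(I)\neq0$ and $\mathbf a(E(I))=|I|$;
2. the family of $E(I)$ has three members if $I$ is branching, and one member otherwise;
3. every irreducible $TL$-module is some $E(I)$.

*Proof.* The Kazhdan–Lusztig element of the longest element of a parabolic subgroup acts nontrivially on $E$ exactly when the restriction of $E$ to that subgroup contains the sign character. So a module with character $\chi$ factors through $TL$ exactly when
$$\chi(1)-3\chi(s)+2\chi(st)=0\quad\text{for }s\sim t,\tag{5}$$
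and $b_I$ acts nontrivially exactly when
$$\sum_{J\subseteq I}(-1)^{|J|}\chi(w_J)\ne0.\tag{6}$$
For assertion 3, we check that the squares of the dimensions add up to $\dim TL=|W_{FC}|$, as enumerated in [St98]. Families, $\mathbf a$-values and characters are those of [Lu84, Ch. 4] and [GP]. Let $C_n$ be the Catalan number.

*Type $A_{n-1}$.* Take the Specht module $(n-k,k)$ with $k=|I|$. It has $\mathbf a=k$, all families are singletons, and the squares add up to $C_n$.

*Type $D_n$.* Let $p,q$ be the two nodes with the same image under $W\to S_n$. A slide can move neither of them while both are occupied. So $I$ is branching exactly when $p,q\in I$ and $|I|\ge3$.

If $\{p,q\}\not\subseteq I$, put $k=|I|\le n/2$. Take the module $\{(n-k),(k)\}$ spanned by the squarefree monomials of degree $k$ in the $n$ coordinates. It contains the product of the simple roots in $I$, which is a sign vector for $W_I$. It contains no sign vector for a subgroup $A_2$, since such a vector is divisible by a three-variable Vandermonde product. It has $\mathbf a=k$ and is alone in its family. If $k=n/2$, it splits into two halves, each with $\mathbf a=k$ and alone in its family, and we take a half containing a sign vector for $W_I$. Both halves occur, by the diagram symmetry.

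If $p,q\in I$, put $k=|I|-1$, so that $1\le k\le n/2$. Take the pullback of the Specht module $(n-k,k)$. It satisfies (5) and (6), by type A. Its symbol has rows $(k,n-k+1)$ and $(0,1)$. Hence $\mathbf a=k+1$, and the family has one member if $k=1$ and three members if $k\ge2$.

The squares add up to $\frac12\binom{2n}n+C_n-1=\frac{n+3}2C_n-1=|W_{FC}|$.

*Type $E_n$.* Number the nodes as a chain $1,3,4,\dots,n$ with $2$ attached to $4$, so that $N=\{2,3,5\}$. For $|I|\le2$, the conjugacy class of $W_I$ depends only on $|I|$. The set $\{2,5,7\}$ in $E_7$ admits no slide. Every other independent set with $|I|\ge3$ is branching, by the following three steps.

* Bring an element to node $1$. This is immediate if $1$ or $3$ is occupied. Otherwise, if $2$ is occupied, use that element, after vacating $5$ by sliding to the right; this is impossible only for the excluded set. If $2$ is empty, use the leftmost element of $4,5,\dots$.
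* If $2$ is now empty, slide the leftmost element of $4,5,\dots$ to $2$.
* Slide $1$ to $3$, and slide the leftmost element of $5,6,\dots$ to $5$.

Slides preserve the conjugacy class of $W_I$. So it suffices to treat $I=\emptyset$, where we take the trivial module, and the sets in the table. The fourth column lists $\chi(w_J)$ for $J\subseteq I$ with $|J|=0,1,2,\dots$.

| $W$ | $I$ | $E(I)$ | $\chi(w_J)$ | $\chi(st)$ | $\mathbf a$ | rest of family |
|---|---|---|---|---|---|---|
| $E_6$ | 2 | $\phi_{6,1}$ | 6, 4 | 3 | 1 | none |
| | 23 | $\phi_{20,2}$ | 20, 10, 4 | 5 | 2 | none |
| | 235 | $\phi_{15,4}$ | 15, 5, 3, 1 | 0 | 3 | $\phi_{30,3},\phi_{15,5}$ |
| $E_7$ | 2 | $\phi_{7,1}$ | 7, 5 | 4 | 1 | none |
| | 23 | $\phi_{27,2}$ | 27, 15, 7 | 9 | 2 | none |
| | 257 | $\phi_{21,3}$ | 21, 11, 5, −5 | 6 | 3 | none |
| | 235 | $\phi_{35,4}$ | 35, 15, 7, 3 | 5 | 3 | $\phi_{56,3},\phi_{21,6}$ |
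| | 2357 | $\phi_{15,7}$ | 15, 5, 3, $\epsilon$, −1 | 0 | 4 | $\phi_{120,4},\phi_{105,5}$ |
| $E_8$ | 2 | $\phi_{8,1}$ | 8, 6 | 5 | 1 | none |
| | 23 | $\phi_{35,2}$ | 35, 21, 11 | 14 | 2 | none |
| | 235 | $\phi_{84,4}$ | 84, 42, 20, 10 | 21 | 3 | $\phi_{112,3},\phi_{28,8}$ |
| | 2357 | $\phi_{50,8}$ | 50, 20, 10, 4, 2 | 5 | 4 | $\phi_{210,4},\phi_{160,7}$ |

Here $\epsilon=-7$ for $J=\{2,5,7\}$, and $\epsilon=1$ for the other three subsets. In every row (5) holds and the sum in (6) equals $2^{|I|}$. Including the trivial module, the squares add up to $662$, $2670$ and $10846$, as required. ∎

Write $\pi(b_w)=\sum_{x\in W_{FC}}m(x,w)u_x$. By (3), $b_w$ is an integer combination of monomials in the $b_s$. Hence $m(x,w)$ is an integer polynomial in $[2]$.

**Lemma 5.** If $m(w_I,w)\ne0$, then $\mathbf a(w)\le|I|$.

*Proof.* Let $\mathfrak a\subseteq TL$ be the ideal generated by the $u_J$ with $J$ independent and $|J|>|I|$. By (W), it is spanned by a subset of the monomial basis. By (K3) and Lemma 4, it kills exactly those irreducible $TL$-modules $E$ with $\mathbf a(E)\le|I|$.

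In particular it kills $E(I)$, so $u_I\notin\mathfrak a$. Therefore $\pi(b_w)\notin\mathfrak a$. By semisimplicity, $b_w$ acts nontrivially on some irreducible module killed by $\mathfrak a$. Apply (K3). ∎

**Proposition 6.** Let $x$ be FC and star equivalent to $w_I$.

* If $I$ is not branching, then $\mathcal C(x)=\{x\}$.
* If $I$ is branching, slide it so that $I\supseteq N$. Then $\mathcal C(x)=\{x,x^\dagger\}$, where $x^\dagger$ is obtained from $w'_I$ by any sequence of star operations taking $w_I$ to $x$.

In the second case, $x^\dagger$ is not FC and $\ell(x^\dagger)\equiv\ell(x)\pmod2$.

*Proof.* By Lemma 4 and (K3), $w_I$ lies in the cell of $E(I)$. By (K4), $|\mathcal C(w_I)|$ is $2$ if $I$ is branching and $1$ otherwise. If $I\supseteq N$, then Lemmas 3 and 5 and (K1) give $w_I'\in\mathcal C(w_I)$.

Transport these statements to $x$ by (K2). Star operations are involutions that preserve full commutativity and change length by one. So the last sentence follows from Lemma 3. ∎

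## 4. Proof of Theorem B and of the formula

*Proof of Theorem B.* Let $d\geq 0$ be the largest degree of any $m(x,w)$ as a polynomial in $[2]$. Call $(x,w)$ *extremal* if $m(x,w)$ is nonzero of degree $d$.

*Step 1: the members of an extremal pair have the same descent sets.* If $s\in L(w)$, then $\pi(b_w)\in u_sTL$. By Lemma 1, only $u_y$ with $s\in L(y)$ occur in it. Hence $L(w)\subseteq L(x)$.

Suppose $s\in L(x)\setminus L(w)$. Apply $\pi$ to (3) and take the coefficient of $u_x$. By Lemma 1,
$$[2]\,m(x,w)+\sum_{y:\ u_su_y=u_x}m(y,w)=m(x,sw)+\sum_{z<w,\ s\in L(z)}\mu(z,w)\,m(x,z).$$
The first term has degree $d+1$ and all other terms have degree at most $d$. This is a contradiction. Right descents are treated in the same way.

*Step 2: star invariance.* Suppose $s\sim t$, and $L(x)$ and $L(w)$ both contain $t$ but not $s$. Every $y$ occurring in $\pi(b_w)$ has $t\in L(y)$, and so $s\notin L(y)$ because $y$ is FC. Lemma 2 gives
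$$\pi(b_{{}^*w})=\sum_ym(y,w)u_{{}^*y}.$$
Thus $m({}^*x,{}^*w)=m(x,w)$, and likewise on the right. With Step 1, this shows that any star operation defined on $x$ takes an extremal pair $(x,w)$ to an extremal pair.

*Step 3: conclusion.* Move an extremal pair to one of the form $(w_I,w)$, where $I$ either is not branching or contains $N$. By Step 1, $L(w)=R(w)=I$. By Lemma 5 and (K1), $w\in\mathcal C(w_I)$. So either $w=w_I$ and $m(w_I,w)=1$, or $w=w_I'$ and $m(w_I,w)=-1$.

Hence $d=0$, and every pair with $m(x,w)\neq0$ is extremal. It follows from (K2) that $m(x,w)\ne0$ implies $w\in\mathcal C(x)$. Step 2 and Proposition 6 give $m(x,x)=1$ and $m(x,x^\dagger)=-1$. ∎

*Proof of Theorem A, except for nonnegativity.* The inversion formula [KL, Theorem 3.1] reads
$$\delta_y=\sum_w(-1)^{\ell(y)+\ell(w)}h_{yw_0,ww_0}b_w .$$
Substituting it into the definition of $e_{\rm sign}$ gives Baine's identity
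$$P(w_0)\,e_{\rm sign}=\sum_w(-1)^{\ell(w)}P(ww_0)\,b_w .$$
Apply Theorem B and use $\ell(x^\dagger)\equiv\ell(x)\pmod 2$. This proves (a).

By (3), $b_{x^\dagger}$ is the monomial of a reduced word for $x^\dagger$ plus a combination of shorter monomials. Since $x^\dagger$ is not FC, all these reduce in $TL$ to multiples of $u_y$ with $\ell(y)<\ell(x^\dagger)$. So $\ell(x)<\ell(x^\dagger)$. Therefore $c_x$ is monic and palindromic of degree $\ell(w_0)-\ell(x)$, and
$$c_x(-v)=(-1)^{\ell(w_0)-\ell(x)}c_x(v).\tag{7}$$

For (c), filter $H$ by its two-sided cell ideals. By Theorem B, the image of each such ideal is spanned by the $u_x$ with $b_x$ in the ideal. So the number of FC elements in a two-sided cell is $\sum(\dim E)^2$, summed over the irreducible $TL$-modules in its family. Summing over the three-member families in Lemma 4 gives (c). ∎

**Example.** In $D_4$, write $n=w_N$, so that $w_0=(s_0n)^3$. For $x=s_0ns_0$ we have $x^\dagger=s_0ns_0ns_0$, $xw_0=ns_0n$ and $x^\dagger w_0=n$. By (4),
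$$c_x=\big([2]^7-([2]^2+1)[2]^3\big)-[2]^3=[2]^3(v^2+v^{-2})(v^2+3+v^{-2}).$$
At $v=1$, the coefficient of $u_x$ is $-80/192=-5/12$. This agrees with the type D recursion in [Sh], up to the sign convention for the generators. Formula (1) would give $-88/192$.

## 5. The Temperley–Lieb quotient in characteristic 2

Categorifying $TL$ by a quotient of the Hecke category goes back to Elias [El] in type A. The choice of characteristic 2 is suggested by Braden's example of 2-torsion at $w_N'$ in $D_4$ [WB].

Choose a root datum of type $W$ in which the simple roots and the simple coroots each extend to a lattice basis. Reduce it modulo 2 to obtain a realisation $\mathfrak h$ over $\mathbb F_2$, and put $R=\operatorname{Sym}(\mathfrak h^*)$. Let $\mathcal D$ be the Karoubian diagrammatic Hecke category, with grading shift $(1)$ and unit $\mathbf 1=B_e$. We use these facts from [EW].

* The category $\mathcal D$ is Krull–Schmidt, with indecomposables $B_w(i)$. The object $B_w$ is a summand of the product of the $B_s$ along any reduced word for $w$, and of no shorter product. By definition, ${}^2b_w=[B_w]$.
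* Each $B_s$ is self-biadjoint. We have $B_sB_s\cong B_s(1)\oplus B_s(-1)$, $B_sB_t\cong B_tB_s$ for $s\not\sim t$, and $B_sB_tB_s\cong B_{sts}\oplus B_s$ for $s\sim t$.
* Graded Hom spaces are free of finite rank over $R$. The rank of $\operatorname{End}^\bullet(B_{w_I})$ is $(1+v^2)^{|I|}$.
* There is a monoidal functor to $R$-bimodules with $B_s\mapsto R\otimes_{R^s}R(1)$.

Let $\mathcal J$ consist of the summands of finite sums of objects $MB_{sts}M'$, with $M,M'\in\mathcal D$ and $s\sim t$.

**Lemma 7.** No $B_{w_I}$ lies in $\mathcal J$.

*Proof.* Through bimodules, $\mathcal D$ acts on finite-dimensional ungraded $R$-modules $X$. A point $\lambda\in\mathfrak h$ gives a maximal ideal $\mathfrak m_\lambda$. Let $n_X(\lambda)$ be the multiplicity of $R/\mathfrak m_\lambda$ as a *direct summand* of $X$. We claim that $n_{B_sX}=\theta_sn_X$, where
$$(\theta_sf)(\lambda)=\begin{cases}f(\lambda)+f(s\lambda)&\text{if }\alpha_s(\lambda)=1,\\0&\text{if }\alpha_s(\lambda)=0.\end{cases}$$
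Choose $\omega\in\mathfrak h^*$ with $\omega(\alpha_s^\vee)=1$. Then $1,\omega$ is a basis of $R$ over $R^s$.

Suppose $\alpha_s(\lambda)=1$. Let $R_s$ be $R$ with its right action twisted by $s$. The bimodule map
$$R\otimes_{R^s}R\to R\oplus R_s,\qquad f\otimes g\mapsto(fg,\,f\,s(g)),$$
has determinant $\alpha_s$ as a map of left modules. So it is an isomorphism after localising on the left at $\mathfrak m_\lambda$. The claim follows in this case.

Suppose $\alpha_s(\lambda)=0$. Put $z=\omega-\omega(\lambda)$. Then $e_1=z+s(z)$ and $e_2=z\,s(z)$ lie in $R^s\cap\mathfrak m_\lambda$. Let $\xi=1\otimes a+z\otimes a'\in B_sX$ be killed by $\mathfrak m_\lambda$. Then $e_1$ and $e_2$ kill $a$ and $a'$. Since $z^2=e_1z-e_2$, we get $0=z\xi=z\otimes a$. Thus $a=0$, and $\xi\in\mathfrak m_\lambda B_sX$. So $\xi$ cannot generate a summand $R/\mathfrak m_\lambda$. This proves the claim.

Next we show that $\theta_s\theta_t\theta_s=\theta_s$ for $s\sim t$. The function $g=\theta_sf$ is $s$-invariant and vanishes where $\alpha_s=0$. Suppose $\alpha_s(\lambda)=1$. Since the field is $\mathbb F_2$, exactly one $\nu\in\{\lambda,s\lambda\}$ has $\alpha_t(\nu)=1$, and then $\alpha_s(t\nu)=0$. Hence
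$$(\theta_s\theta_tg)(\lambda)=g(\nu)+g(t\nu)=g(\lambda).$$

It follows that $n_{B_{sts}X}=0$ for all $X$. The claim also shows that $n_X=0$ implies $n_{MX}=0$ for every $M\in\mathcal D$. So $n_{MX}=0$ for all $M\in\mathcal J$ and all $X$.

Choose $\lambda$ with $\alpha_s(\lambda)=1$ for every $s$, and let $X=R/\mathfrak m_\lambda$. Then $n_{B_{w_I}X}(\lambda)\ge1$, so $B_{w_I}\notin\mathcal J$. ∎

Let $\mathcal T$ be the monoidal quotient of $\mathcal D$ by the morphisms that factor through $\mathcal J$. For FC $x$, let $U_x\in\mathcal T$ be the product of the $B_s$ along a reduced word for $x$. The relations (2) lift to isomorphisms in $\mathcal T$. So if a monomial equals $[2]^mu_x$, the corresponding product of the $B_s$ is a sum of shifts of $U_x$ with graded multiplicity $[2]^m$. Put
$$g(x,y)=\sum_i\dim\operatorname{Hom}_{\mathcal T}(U_x,U_y(i))\,v^i\in\mathbb Z((v)).$$

**Lemma 8.** We have $g(x,x)\in1+v\mathbb Z[[v]]$, and $g(x,y)\in v\mathbb Z[[v]]$ for $x\ne y$.

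*Proof.* By Lemma 7 and the rank of $\operatorname{End}^\bullet(B_{w_I})$, we have $g(w_I,w_I)\in1+v\mathbb Z[[v]]$. Call $(x,y)$ *minimal* if $g(x,y)$ has the least valuation among all pairs.

If $s\in L(x)\setminus L(y)$, then Lemma 1 and adjunction give $[2]g(x,y)=g(x,y')$, where $u_{y'}=u_su_y$. So $(x,y)$ is not minimal. By symmetry, the members of a minimal pair have the same left and right descent sets.

If $t\in L(x)\cap L(y)$ and $s\sim t$, then Lemma 2 and adjunction give
$$g({}^*x,{}^*y)=[2]\,g(x,{}^*y)=g(x,y).$$
The second equality uses $[2]u_x=u_tu_x$ and $u_tu_{{}^*y}=u_y$. So simultaneous star operations preserve minimal pairs.

Given a minimal pair, move $x$ to some $w_I$. Then (K1) and (K2) show that $\mathbf a(y)\ge\mathbf a(x)$. By symmetry, equality holds. So $y\in\mathcal C(x)$ by (K1) and (K2), and $y=x$ by Proposition 6.

Thus all minimal pairs are diagonal. Each $g(x,x)$ equals some $g(w_I,w_I)$, so the least valuation is $0$. The lemma follows. ∎

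*Proof of the first assertion of Theorem C.* By Lemma 8, the $U_x(i)$ are indecomposable and pairwise non-isomorphic, and every object of $\mathcal T$ is a sum of them. So the split Grothendieck ring of $\mathcal T$ is the $\mathbb Z[v^{\pm1}]$-span of the $u_x$, and the quotient functor induces $\pi$.

If $w$ is not FC, it has a reduced word containing a factor $sts$ with $s\sim t$. The corresponding product is $MB_{sts}M'\oplus MB_sM'$, and the second summand is too short to contain $B_w$. So $B_w\in\mathcal J$, and $\pi({}^2b_w)=0$.

By counting ranks, every $B_x$ with $x$ FC is nonzero in $\mathcal T$. It is a summand of $U_x$, so it is isomorphic to $U_x$. ∎

## 6. Positivity

Let $\overline{\mathcal D}$ and $\overline{\mathcal T}$ be obtained by applying $\mathbb F_2\otimes_R(-)$ to graded Hom spaces. Both are right $\mathcal D$-module categories. Lemma 8 remains true in $\overline{\mathcal T}$, because only morphisms of positive degree are killed. Put $\langle1\rangle=(-1)[1]$.

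We use the following results of Achar, Riche and Vay [ARV, §§6, 7, 9, 10], which hold in any characteristic.

* The category $K^b(\overline{\mathcal D})$ has a bounded t-structure whose heart is a graded highest weight category with shift $\langle 1\rangle$. Objects of the heart are called perverse, and they have finite length.
* The standard and costandard objects $\Delta_w$ and $\nabla_w$ are the products, along a reduced word, of $\Delta_s=[B_s\to\mathbf 1(1)]$ and $\nabla_s=[\mathbf 1(-1)\to B_s]$ respectively. Here $B_s$ is in degree $0$.
* The products $\Delta_w\nabla_y$ and $\nabla_w\Delta_y$ are perverse.
* The tilting object $T=T_{w_0}$ has a costandard filtration. It also has a standard filtration with factors $\Delta_w\langle\ell(w_0)-\ell(w)\rangle$, one for each $w\in W$.

As in [Ba], the last statement gives
$$[T]=(-1)^{\ell(w_0)}P(w_0)\,e_{\rm sign}.\tag{8}$$

**Lemma 9.** $TB_s\cong0$ for every $s\in S$.

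*Proof.* The two filtrations show that $T\Delta_s$ and $T\nabla_s$ are perverse. The triangles
$$T\langle-1\rangle\to T\Delta_s\to TB_s\to\qquad\text{and}\qquad TB_s\to T\nabla_s\to T\langle1\rangle\to$$
place $TB_s$ in perverse degrees $\{-1,0\}$ and $\{0,1\}$ respectively. So $TB_s$ is perverse. Its class is $[T]b_s=0$ by (8), so it is zero. ∎

Represent $T$ by a minimal complex, meaning that no component of the differential between indecomposable summands is an isomorphism. Let $K$ be its image in $\overline{\mathcal T}$. By Section 5, $K$ is obtained by deleting the non-FC summands, and it is again minimal. Say that a summand $U_x(j)$ of $K^i$ has *defect* $i-j$.

**Lemma 10.** Every summand of $K$ has defect $0$.

*Proof.* First consider the summands with $x=e$. Killing all $U_x$ with $x\neq e$ gives an additive functor from $\overline{\mathcal T}$ to graded vector spaces. It sends $\Delta_w\langle k\rangle$ to $\mathbb F_2\langle k-\ell(w)\rangle$, which has defect $0$. By the standard filtration, the image of $K$ has cohomology only in defect $0$. By minimality, its differential is zero. So all summands $U_e(j)$ of $K$ have defect $0$.

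By Lemma 8 and minimality, a nonzero component $U_x(j)\to U_y(j')$ of the differential has $j'>j$. So the differential never increases the defect.

Among the summands of least defect, choose $U_x(j)\subseteq K^i$ with $i$ largest. The differential vanishes on it, so its inclusion is a chain map $U_x(j)[-i]\to K$. This map is not null-homotopic. Otherwise the identity of $U_x(j)$ would factor through objects $U_y(j')$ with $j'<j$, contradicting Lemma 8.

Suppose $x\ne e$, and choose $s\in R(x)$. Then $U_x$ is a summand of a shift of $U_xB_s$. By adjunction and Lemma 9, there is no nonzero map in the homotopy category from any shift of $U_xB_s$ to $K$. This is a contradiction. So $x=e$, and the least defect is $0$.

Dually, among the summands of greatest defect, choose one with $i$ smallest. The projection from $K$ onto it is a chain map that is not null-homotopic. The same argument shows that $x=e$. So the greatest defect is also $0$. ∎

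*End of the proofs of Theorems A and C.* For FC $x$, let $n_{x,i}\ge0$ be the multiplicity of $B_x(i)$ in $T^i$. By Lemma 10, no other shift of $B_x$ occurs in $T^i$. Compare the coefficient of $u_x$ in $[K]=\pi([T])$ using (8) and Theorem A(a):
$$\sum_in_{x,i}(-v)^i=(-1)^{\ell(w_0)+\ell(x)}c_x(v).$$
By (7), the right side is $c_x(-v)$. Hence $c_x=\sum_in_{x,i}v^i$. ∎

## 7. The projection property fails in general

**Proposition 11.** Let $W$ be the simply-laced Coxeter group whose graph is the complete bipartite graph with parts $\{r,r'\}$ and $I$, where $|I|=4$. For the FC element $x=w_Irr'w_I$, we have $\pi(b_x)\ne\beta_x$.

*Proof.* Let $d\in\{r,r',rr'\}$. As in Lemma 3, the products $ydy'$ with $y,y'\in W_I$ are reduced and distinct, so
$$b_I\delta_db_I=\sum_{y,y'\in W_I} v^{8-\ell(y)-\ell(y')}\delta_{ydy'}.$$
The bar-invariant element $b_Ib_rb_{r'}b_I-(v^{-2}+4+v^2)b_I$ equals
$$b_I\delta_{rr'}b_I+v\,b_I(\delta_r+\delta_{r'})b_I+(5v^2+4v^4+v^6)b_I .$$
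This lies in $\delta_x+\sum_w v\mathbb Z[v]\delta_w$, so it is $b_x$.

By (2), $\pi(b_I\delta_rb_I)=([2]^3-v[2]^4)u_I=-v^2[2]^3u_I$, and likewise for $r'$. All elements $yrr'y'$ are FC by (W). So in the basis $\{\pi(\delta_y)\}_{y\in W_{FC}}$, the coefficient of $\pi(\delta_{w_I})$ in $\pi(b_x)$ is
$$-2(1+v^2)^3+5v^2+4v^4+v^6 .$$
Its constant term is $-2$. By the definition of the IC basis, the corresponding coefficient of $\beta_x$ lies in $v\mathbb Z[v]$. ∎
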